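# Long induced detours and the k smallest lengths of induced paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide in time $n^{O(k)}$ whether a graph has an induced $s$–$t$ path of length at least $\operatorname{dist}(s,t)+k$. This answers a question of Berger, Seymour and Spirkl that was open already for $k=3$. We also compute the $k$ smallest distinct lengths of induced $s$–$t$ paths, and of induced cycles, in time $n^{O(k^3)}$. This answers a question of Chudnovsky and Maier.

## 1. Introduction

Graphs are finite, simple and undirected, and $n$ is the number of vertices. The length $|P|$ of a path is its number of edges. Let $\Lambda(G,s,t)$ be the set of lengths of induced $s$–$t$ paths in $G$. This set is hard to compute: it is NP-hard to decide whether it contains an odd number [2].

### Previous results

Berger, Seymour and Spirkl [1] gave a polynomial-time algorithm to find an induced $s$–$t$ path that is not a shortest path. Chiu and Lu [5] improved the time to $O(n^{4.75})$. For fixed $k$, the paper [1] also detects induced paths of length *exactly* $\operatorname{dist}(s,t)+k$. It asks:

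> **Question A** [1]. For fixed $k$, can one decide in polynomial time whether there is an induced $s$–$t$ path of length *at least* $\operatorname{dist}(s,t)+k$?

The authors note that their algorithm can be adjusted to handle $k=2$, and that $k=3$ is open.

Graphs whose holes all have the same length can be recognized in polynomial time (see [5, 7]). Chudnovsky and Maier [6] recently showed how to decide in time $O(n^{7.75})$ whether a graph has induced cycles of at least three distinct lengths. Their results handle any fixed number of lengths in graphs that exclude a fixed clique and a fixed induced complete bipartite graph. They ask:

> **Question B** [6]. For fixed $k$, can one decide in polynomial time whether a graph has induced cycles of at least $k$ distinct lengths?

### New results

We answer both questions affirmatively, for all $k$ and all graphs. All algorithms are deterministic.

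**Theorem 1.** *Given $G,s,t$ and $k\ge1$, in time $n^{O(k)}$ one can find a shortest induced $s$–$t$ path among those of length at least $\operatorname{dist}(s,t)+k$, or report that none exists.*

**Theorem 2.** *Given $G,s,t$ and $k\ge 1$, in time $n^{O(k^3)}$ one can compute the $k$ smallest elements of $\Lambda(G,s,t)$ (all of them, if there are fewer), with an induced path of each of these lengths.*

Theorem 2 needs a separate argument, because consecutive elements of $\Lambda(G,s,t)$ can be arbitrarily far apart.

**Corollary 3.** *In time $n^{O(k^3)}$ one can compute the $k$ smallest lengths of induced cycles of $G$ (all of them, if there are fewer), with a cycle of each length.*

The exponent in Theorem 1 cannot be made $o(k)$ without the same improvement for Independent Set.

**Proposition 4.** *The problem in Question A is W[1]-hard with parameter $k$. An $f(k)n^{o(k)}$-time algorithm for it would find independent sets of size $q$ in time $f'(q)n^{o(q)}$.*

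### Method and credit

We start from the exchange idea that Jacob, Włodarczyk and Zehavi [10] use for directed, non-induced detours; related arguments appear in [8, 9]. Take a shortest solution and replace the segment that provides the extra length. If the replacement avoids a certain small part of the solution, which we call a *guard*, then it avoids all the rest. Indeed, any other collision would give a shorter solution.

In [10] the guard has $O(k)$ vertices and is avoided using a universal family of sets. For induced paths, our guards can be arbitrarily long, and their neighbourhoods must be avoided too.

The main new tool is Lemma 3.2. After a few vertices are fixed, a replacement that avoids *some copy* of the guard avoids *the guard itself*. Each place where this could fail lets us lengthen an induced path (Lemma 3.1). These gains add up (Lemma 3.3), so there are few such places.

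The dynamic program over distance layers in Lemma 2.2 is essentially that of [1]. Routing two paths through prescribed vertices to protect an unknown segment appears in [1, 3, 5]. A second path that serves only as a certificate appears in [5, 11]. These works find a non-shortest path, which is the case $k=1$. Our proofs are self-contained.

## 2. Heights, costs and copies

Two vertices *touch* if they are equal or adjacent. Two paths or vertex sets *touch* if a vertex of one touches a vertex of the other. Otherwise they are *anticomplete*. Paths have a direction. Intervals $[\alpha,\beta]$ consist of integers, and $X+Y=\{x+y:x\in X,\ y\in Y\}$.

We may assume that $G$ is connected and $s\neq t$. The *height* of a vertex $v$ is $h(v)=\operatorname{dist}(s,v)$. Put $d=h(t)$. The heights of touching vertices differ by at most one.

The *cost* of a path $W$ from $u$ to $v$ is
$$c(W)=|W|+h(u)-h(v).$$
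An upward step costs $0$, a level step costs $1$, and a downward step costs $2$. Thus cost is nonnegative and additive, and an $s$–$t$ path $W$ has length $d+c(W)$. Since $|W|\ge h(u)-h(v)$, we also have
$$c(W)\ge 2\,(h(u)-h(v)).\tag{1}$$
A path of cost $0$ is *rising*. Every rising path is induced.

A height is *special* for $W$ if it is the height of an end of $W$, or of an end of a positive-cost edge of $W$. The set $\operatorname{sp}(W)$ of special heights has size at most $2c(W)+2$.

**Lemma 2.1.** *Let $W$ be a path.*

*(a) If $v\in W$ and $h(v)\notin\operatorname{sp}(W)$, then all vertices before $v$ on $W$ are lower than $v$, and all vertices after $v$ are higher.*

*(b) For any set $Z$ of integers, at most $|Z|+c(W)$ vertices of $W$ have height in $Z$.*

*Proof.* (a) Let $z=h(v)$. The vertex $v$ is internal, and every edge of $W$ with an end at height $z$ is traversed upwards. So $v$ is preceded by a vertex of height $z-1$ and followed by one of height $z+1$. Moreover, $W$ never steps from $z+1$ to $z$, or from $z$ to $z-1$. The claim follows.

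(b) If $W$ goes from $u$ to $v$, it has $c(W)+h(v)-h(u)+1$ vertices and visits at least $h(v)-h(u)+1$ heights. So at most $c(W)$ vertices repeat an earlier height. ∎

Let $W=w_0\dots w_q$ be a path and let $Z\supseteq\operatorname{sp}(W)$. A *$Z$-copy* of $W$ is a walk $w'_0\dots w'_q$ such that

- $h(w'_i)=h(w_i)$ for all $i$, and
- $w'_i=w_i$ whenever $h(w_i)\in Z$.

Vertices with height in $Z$ are *pinned*. By Lemma 2.1(a), an unpinned vertex is alone at its height. Hence a copy is a path, with the same ends, length and cost as $W$. Enlarging $Z$ can only shrink the set of copies.

**Lemma 2.2 (finding copies).** *Given $b\geq 1$, in time $n^{O(b)}$ one can compute a family $\mathcal F_b$ of paths with the following property.*

*Let $W_0,\dots,W_g$ be paths, where $g\ge0$ and $W_0$ is anticomplete to each of the others. Let $Z_i\supseteq\operatorname{sp}(W_i)$, and suppose that the paths have at most $b$ pinned vertices in total, counted path by path. Then there are $Z_i$-copies $W'_i$ of $W_i$ such that $W'_0\in\mathcal F_b$ and $W'_0$ is anticomplete to each of $W'_1,\dots,W'_g$.*

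*Proof.* List the pinned vertices of each $W_i$ in order. Each list contains the ends of its path, so $g+1\le b$.

Let $u,v$ be consecutive in a list. Both ends of a positive-cost edge are pinned, so the subpath from $u$ to $v$ is a single edge or is rising. Its internal vertices therefore have heights $h(u)+1,\dots,h(v)-1$, and there are none if $h(v)\le h(u)+1$. Thus the lists determine the height sequences of the paths.

The algorithm enumerates all $n^{O(b)}$ tuples of nonempty vertex lists of total size at most $b$. Between consecutive entries it inserts blanks, labelled with the heights just described. It discards the tuple if some resulting sequence has two blanks of the same height. By Lemma 2.1(a), the tuple coming from $W_0,\dots,W_g$ is not discarded.

It then tries to fill the blanks with vertices of the prescribed heights so that:

- consecutive entries of each sequence are adjacent;
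- no entry of sequence $0$ touches an entry of another sequence.

Constraints between two fixed entries are checked directly. Every other nontrivial constraint involves entries of equal or consecutive heights. There are at most $b$ blanks at each height. So dynamic programming over the heights, with at most $n^b$ states per height, finds a valid filling if there is one.

If a filling is found and its sequence $0$ is a path, add that path to $\mathcal F_b$. For the tuple coming from $W_0,\dots,W_g$, a filling exists, and every filling consists of copies as required. ∎

## 3. Two anticomplete paths

Throughout this section, $A$ and $B$ are anticomplete induced paths.

An interval $I=[\alpha,\beta]$ with $\alpha<\beta$ is a *band* if both paths visit every height in $I$ and no height in $I$ is special for either path. By Lemma 2.1(a), for each $i\in I$ there are unique vertices $a_i\in A$ and $b_i\in B$ of height $i$. They form rising subpaths $A_I=a_\alpha\dots a_\beta$ and $B_I=b_\alpha\dots b_\beta$. Two bands are *separated* if some integer lies strictly between them.

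For a band $I$, put
$$U_I=\{a_\alpha,b_\alpha,a_\beta,b_\beta\}\cup\{v\in V(G):\alpha<h(v)<\beta\}.$$
We use the following terms.

- An *$AB$-crossing* of $I$ is an induced path inside $U_I$ from $a_\alpha$ to $b_\beta$. A *$BA$-crossing* is one from $b_\alpha$ to $a_\beta$.
- $I$ is a *switch* if it has an $AB$-crossing and a $BA$-crossing whose costs have sum in $[1,2(\beta-\alpha)]$. For each switch we fix two such crossings.
- A *lane pair* in $I$ is a pair $(X,Y)$ of anticomplete rising paths, with $X$ from $a_\alpha$ to $a_\beta$ and $Y$ from $b_\alpha$ to $b_\beta$. For example, $(A_I,B_I)$ is a lane pair.
- $I$ is *dirty* if it has a lane pair $(X,Y)$ such that $X$ touches $B_I$.

**Lemma 3.1.** *Every dirty band is a switch.*

*Proof.* Suppose that the band $I=[\alpha,\beta]$ is not a switch. We index the vertices of lane pairs by height.

**Claim.** *Let $(X,Y)$ be a lane pair, and let $W$ be a rising path inside $U_I$ that touches both $X$ and $Y$. Then some vertex of $W$, of height $i$ with $\alpha<i<\beta$, is adjacent to both $x_{i-1}$ and $y_{i-1}$.*

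Take a minimal subpath $R$ of $W$ touching both $X$ and $Y$. Reversing it if necessary, write $R=v_1\dots v_q$, where $v_1$ is its only vertex touching $X$ and $v_q$ is its only vertex touching $Y$.

The path $R$ is disjoint from $X$. Otherwise $v_1\in X$. Then $X$ touches $Y$ if $q=1$, and $v_2$ touches $X$ if $q\ge2$, both of which are impossible. Similarly, $R$ is disjoint from $Y$. So all heights on $R$ lie strictly between $\alpha$ and $\beta$, and $q+1\le\beta-\alpha$.

Let $f^-$ and $f^+$ be the least and greatest heights of neighbours of $v_1$ in $X$. Define $g^-$ and $g^+$ in the same way for $v_q$ and $Y$. Then
$$x_\alpha\dots x_{f^-}\,v_1\dots v_q\,y_{g^+}\dots y_\beta
\qquad\text{and}\qquad
y_\alpha\dots y_{g^-}\,v_q\dots v_1\,x_{f^+}\dots x_\beta$$
are an $AB$-crossing and a $BA$-crossing. Their costs are $q+1+f^--g^+$ and $q+1+g^--f^+$. The sum is
$$2(q+1)-(f^+-f^-)-(g^+-g^-)\le 2(\beta-\alpha).$$
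Since $I$ is not a switch, this sum is $0$. But $f^+-f^-\le2$ and $g^+-g^-\le2$. Hence $q=1$ and both differences equal $2$. This gives $f^-=g^-=h(v_1)-1$ and proves the claim.

Now suppose that $(X,Y)$ is a lane pair and $X$ touches $B_I$. Let $i$ be least such that $x_i$ touches $B_I$.

The path $x_\alpha\dots x_i$ touches $B_I$, and it touches $A_I$ because $x_\alpha=a_\alpha$. Apply the claim to this path and the lane pair $(A_I,B_I)$. By the choice of $i$, the resulting vertex is $x_i$. So $i>\alpha$ and $x_i$ is adjacent to $b_{i-1}$.

Consequently the path $b_\alpha\dots b_{i-1}$ touches $X$. It also touches $Y$, because $b_\alpha=y_\alpha$. Apply the claim to this path and the lane pair $(X,Y)$. We obtain $j\le i-1$ such that $b_j$ is adjacent to $x_{j-1}$. This contradicts the choice of $i$. So $I$ is not dirty. ∎

**Lemma 3.2 (pinning).** *Suppose that there do not exist $N$ pairwise separated switches. Then there is a set $Z\supseteq\operatorname{sp}(A)\cup\operatorname{sp}(B)$ with*
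$$|Z|\le4\,\bigl(N+|\operatorname{sp}(A)|+|\operatorname{sp}(B)|\bigr)$$
*and the following property. If a $Z$-copy $A'$ of $A$ is anticomplete to some $Z$-copy $B'$ of $B$, then $A'$ is anticomplete to $B$.*

*Proof.* Consider the intervals $[\alpha,\beta+1]$, where $[\alpha,\beta]$ ranges over the dirty bands. By Lemma 3.1, no $N$ of them are pairwise disjoint. So some set $T$ of fewer than $N$ integers meets them all: repeatedly choose the smallest right endpoint of an interval not yet met. Put
$$T^*=T\cup\operatorname{sp}(A)\cup\operatorname{sp}(B),\qquad Z=T^*+[-2,1].$$

Let $A'$ and $B'$ be anticomplete $Z$-copies, and suppose that $u\in A'$ touches $v\in B$. Then $v\notin B'$, so $h(v)\notin Z$. The least and greatest heights on $B$ are special. Hence there are consecutive elements $\alpha,\beta$ of $Z$ with $\alpha<h(v)<\beta$.

If some $z\in T^*$ lay in $[\alpha,\beta+1]$, then $[z-2,z+1]\subseteq Z$ would meet the nonempty interval $[\alpha+1,\beta-1]$. This is impossible, so
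$$T^*\cap[\alpha,\beta+1]=\varnothing.\tag{2}$$

In particular, $I=[\alpha,\beta]$ contains no special height. The path $A$ visits the height $h(u)\in I$, and $B$ visits $h(v)\in I$. Following each path forwards and backwards from there shows that it visits every height in $I$. Thus $I$ is a band.

Since $\alpha,\beta\in Z$, the portions of $A'$ and $B'$ with heights in $I$ form a lane pair. The first contains $u$, which touches $v\in B_I$. So $I$ is dirty, and (2) contradicts the choice of $T$. ∎

**Lemma 3.3 (weaving).** *Let $I_1,\dots,I_q$ be pairwise separated bands in increasing order. Let $K_i$ be a crossing of $I_i$, of type $AB$ for odd $i$ and type $BA$ for even $i$.*

*Form $W$ as follows. Start at the first vertex of $A$, follow $A$ to the start of $K_1$, follow $K_1$, follow $B$ to the start of $K_2$, and so on. After $K_q$, follow the current path ($A$ or $B$) to its last vertex. Then $W$ is an induced path, and*
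$$\sum_i c(K_i)\le c(W)\le c(A)+c(B)+\sum_i c(K_i).$$

*Proof.* Write $W=S_0K_1S_1\dots K_qS_q$. By Lemma 2.1(a), each $S_i$ is a forward subpath of $A$ or $B$. Apart from ends shared with crossings, $S_0$ lies below $I_1$, $S_q$ lies above $I_q$, and every other $S_i$ lies strictly between $I_i$ and $I_{i+1}$. So $W$ is a path. The $S_i$ are pairwise disjoint, which gives the cost bounds.

Every piece $S_i$ and $K_i$ is induced, and the bands are separated. So a chord of $W$ would have to join a vertex $u\in K_i$, at an extreme height of $I_i$, to a vertex $v$ just outside that band on a neighbouring piece $S\in\{S_{i-1},S_i\}$.

By the definition of $U_{I_i}$, we have $u\in A\cup B$. Since $A$ and $B$ are anticomplete, $u$ lies on the one of them that contains $S$. That path has a unique vertex of height $h(u)$, namely the end of $S$. So $u,v\in S$, and $uv$ is not a chord. ∎

**Round trips.** Given three pairwise separated switches, we can choose an $AB$-crossing of one and a $BA$-crossing of a higher one, with positive total cost. To do so, take a positive-cost crossing of the middle switch. If it has type $AB$, pair it with the $BA$-crossing of the top switch. Otherwise pair it with the $AB$-crossing of the bottom switch. We call the chosen pair a *round trip*.

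We always use the fixed crossings of a switch. Hence:

> **(∗)** If pairwise separated switches lie within $[\alpha,\beta]$, then crossings chosen from them have total cost at most $2(\beta-\alpha)$.

## 4. Replacing a prefix

Let $R$ be an induced path from $s$ to a vertex $v$. Obtain $G_R$ from $G$ by deleting every vertex, other than $v$, that touches $R-v$. The induced $s$–$t$ paths of $G$ that begin with $R$ are exactly the concatenations of $R$ with the induced $v$–$t$ paths of $G_R$. There are none if $t$ is deleted.

Let $P=p_0\dots p_L$ be an induced $s$–$t$ path, and let $A=p_0\dots p_m$. A *substitute* for $A$ is an $s$–$p_m$ path $A'$ of length $m$ such that $A'p_{m+1}\dots p_L$ is an induced path.

**Lemma 4.1 (shortcuts).** *Let $Z\supseteq\operatorname{sp}(A)+[-2,2]$, and let $A'=p'_0\dots p'_m$ be a $Z$-copy of $A$ that is not a substitute. Then there are $i<m$ and $j\ge m+2$ such that $p'_i$ is unpinned and*
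$$p'_0\dots p'_i\,p_j\dots p_L$$
*is an induced $s$–$t$ path. Its length is $L-(j-i-1)<L$.*

*Proof.* First, $A'$ is induced. No chord joins two pinned vertices, since $A$ is induced. If $p'_i$ is unpinned and has height $z$, then none of $z-1,z,z+1$ is special. By Lemma 2.1(a), the only vertices of $A'$ at these heights are $p'_{i-1},p'_i,p'_{i+1}$. So no chord is incident with $p'_i$.

Let $Q=\{p_{m+1},\dots,p_L\}$. Since $A'$ is not a substitute, some $p'_i$ with $i<m$ touches $Q$. Choose $i$ least. As $P$ is induced, $p'_i\ne p_i$, so $p'_i$ is unpinned and $i\ge1$. Also $p'_i\notin Q$, since otherwise $p'_{i-1}$ would touch $Q$.

Let $p_j$ be the last neighbour of $p'_i$ in $Q$. The displayed path is induced by the choices of $i$ and $j$. Finally, $h(p_m)$ is special for $A$ and $p'_i$ is unpinned, so $|h(p'_i)-h(p_m)|\ge3$. Hence $j\ne m+1$. ∎

## 5. Proof of Theorem 1

**Algorithm.** Compute $\mathcal F=\mathcal F_{160k}$. For each induced path $R\in\mathcal F$ that starts at $s$ and has $c(R)\ge k$, append a shortest path in $G_R$ from the end of $R$ to $t$, if one exists. Return the shortest path obtained. If none is obtained, report that there is no solution.

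This takes time $n^{O(k)}$. Every path obtained is an induced $s$–$t$ path of cost at least $k$, and hence of length at least $d+k$.

Conversely, let $P=p_0\dots p_L$ be a shortest induced $s$–$t$ path with $c(P)\ge k$. Let $A=p_0\dots p_m$ be its shortest prefix of cost at least $k$, so $c(A)\le k+1$. It suffices to show that $\mathcal F$ contains a substitute for $A$. A substitute has the same cost as $A$, and the algorithm completes it to a path of length at most $L$.

Put $Z_A=\operatorname{sp}(A)+[-2,2]$, so $|Z_A|\le5(2k+4)$. If $m\ge L-1$, then every $Z_A$-copy of $A$ is a substitute, by Lemma 4.1. Lemmas 2.1(b) and 2.2, with $g=0$, show that $\mathcal F$ contains one.

So assume $m\le L-2$. Define the guard $B$ to be the longest suffix of $p_{m+2}\dots p_L$ of cost less than $k$. It may consist of $t$ alone. The paths $A$ and $B$ are induced and anticomplete.

**Claim.** *$A$ and $B$ do not have $3k+1$ pairwise separated switches.*

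Suppose they do. Let $\alpha$ and $\beta$ be the least and greatest heights in these switches. Split the lowest $3k$ switches into $k$ consecutive triples and take a round trip from each. Then take the $AB$-crossing of the top switch. Lemma 3.3 and (∗) give an induced $s$–$t$ path $W$ with
$$k\le c(W)\le c(A)+c(B)+2(\beta-\alpha).$$

Let $M$ be the subpath of $P$ from the last vertex of $A$ to the first vertex of $B$. By Lemma 2.1(a), $M$ starts above height $\beta$ and ends below height $\alpha$. By (1), $c(M)>2(\beta-\alpha)$. Therefore
$$k\le c(W)<c(A)+c(M)+c(B)=c(P).$$
This contradicts the choice of $P$ and proves the claim.

Apply Lemma 3.2 with $N=3k+1$, and let $Z$ be the union of the resulting set with $Z_A$. Since $|\operatorname{sp}(A)|\le2k+4$ and $|\operatorname{sp}(B)|\le2k$,
$$|Z|\le4(7k+5)+5(2k+4)=38k+40.$$
By Lemma 2.1(b), $A$ and $B$ have at most $2|Z|+2k\le160k$ pinned vertices in total. By Lemma 2.2, $\mathcal F$ contains a $Z$-copy $A'$ of $A$ that is anticomplete to some $Z$-copy of $B$. By Lemma 3.2, $A'$ is anticomplete to $B$.

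Suppose that $A'$ is not a substitute. Lemma 4.1 gives an induced $s$–$t$ path $p'_0\dots p'_ip_j\dots p_L$ shorter than $P$, with $j\ge m+2$. By the choice of $P$, it has cost less than $k$. Its suffix $p_j\dots p_L$ then also has cost less than $k$, so $p_j\in B$. But $p'_i\in A'$ is adjacent to $p_j$, a contradiction. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Write $\Lambda=\Lambda(G,s,t)$. Call an induced path $R$ from $s$ to a vertex $v$ *deviant* if $|R|+\operatorname{dist}(v,t)>d$. Committing to a deviant prefix rules out the length $d$, which will allow induction on $k$.

**Lemma 6.1.** *In time $n^{O(k^2)}$ one can compute a family $\mathcal D$ of deviant paths with the following property. If $L>d$ is among the $k$ smallest elements of $\Lambda$, then some induced $s$–$t$ path of length $L$ begins with a member of $\mathcal D$.*

*Proof.* Compute $\mathcal F=\mathcal F_{100k^2}$. Let $\mathcal D$ consist of all deviant paths obtained by appending one vertex to a prefix of a member of $\mathcal F$.

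Let $P=p_0\dots p_L$ be an induced $s$–$t$ path, with $L$ as in the statement. Let $m$ be greatest such that $m+\operatorname{dist}(p_m,t)=d$. Then $m<L$. The prefix $A=p_0\dots p_m$ extends to a shortest $s$–$t$ path $S$, so $A$ and $S$ are rising.

By the choice of $m$, every induced $s$–$p_{m+1}$ path of length $m+1$ is deviant. So it suffices to show that some member of $\mathcal F$ begins with a substitute for $A$.

**Step 1: the guards.** Put
$$e(j)=c(p_0\dots p_j)=j-h(p_j),\qquad
E=\{L-\lambda:\lambda\in\Lambda,\ \lambda<L\}+[0,2].$$
The function $e$ is nondecreasing, and $|E|\le3(k-1)$. For each $\varepsilon\in E$, consider the indices $j$ satisfying
$$j>m,\qquad e(j)=\varepsilon,\qquad h(p_j)\le m-2.$$
Given the second condition, the third says $j\le\varepsilon+m-2$, so these indices form an interval. If it is nonempty, the corresponding subpath of $P$ is rising. Call this subpath a *guard*. There are at most $3(k-1)$ guards.

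Every guard is anticomplete to $S$. It does not contain $p_{m+1}$, whose height is at least $m-1$, so it is anticomplete to $A$. The other vertices of $S$ have height at least $m+1$ and cannot touch it.

**Step 2: few switches.** For each guard $B$, the paths $S$ and $B$ do not have $3k$ pairwise separated switches.

Suppose they do, and let $\alpha$ and $\beta$ be the least and greatest heights in these switches. Consecutive triples give $k$ round trips, of positive costs $\gamma_1,\dots,\gamma_k$. Apply Lemma 3.3 to the first $i$ round trips. The resulting path starts and ends on $S$, and $c(S)=c(B)=0$. Hence
$$d+\gamma_1+\dots+\gamma_i\in\Lambda\qquad(0\le i\le k).$$
These are $k+1$ distinct lengths. By (∗), each is at most $d+2(\beta-\alpha)$.

On the other hand, $P$ passes from $p_m$, of height $m>\beta$, to a vertex of $B$ of height $\alpha$. By (1),
$$L=d+c(P)>d+2(\beta-\alpha).$$
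So $\Lambda$ has $k+1$ elements smaller than $L$, a contradiction.

**Step 3: avoiding the guards.** For each guard $B$, apply Lemma 3.2 to $S$ and $B$. It gives a set $Z_B$ of size at most $4(3k+4)$. Put
$$Z_0=\{d\}\cup\bigl(\{0,m\}+[-2,2]\bigr)\cup\bigcup_B Z_B.$$
Pin $S$ at the heights in $Z_0$, and each guard $B$ at the heights in $Z_B$. All these paths are rising, so the total number of pinned vertices is at most
$$11+2\cdot3(k-1)\cdot4(3k+4)\le100k^2.$$
By Lemma 2.2, $\mathcal F$ contains a $Z_0$-copy $S'$ of $S$ that is anticomplete to some $Z_B$-copy of each guard $B$. Since $Z_B\subseteq Z_0$, the path $S'$ is also a $Z_B$-copy of $S$. By Lemma 3.2, $S'$ is anticomplete to every guard.

**Step 4: the guards suffice.** The prefix $A'=p'_0\dots p'_m$ of $S'$ is a $Z_0$-copy of $A$, and $\operatorname{sp}(A)=\{0,m\}$. Suppose that $A'$ is not a substitute, and take $i,j$ from Lemma 4.1. Then
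$$\lambda=L-(j-i-1)$$
belongs to $\Lambda$ and is smaller than $L$.

The vertex $p'_i$ has height $i<m$ and is unpinned, so $i\le m-3$. Its neighbour $p_j$ has height in $[i-1,i+1]$. Therefore $h(p_j)\le m-2$, and
$$e(j)=(L-\lambda)+\bigl(i+1-h(p_j)\bigr)\in E.$$
So $p_j$ lies on a guard, contradicting Step 3. ∎

**Proof of Theorem 2.** Define $\mathrm{Paths}(G,s,t,k)$ as follows.

1. If $t$ is absent from $G$ or unreachable from $s$, output nothing and stop. Otherwise restrict $G$ to the component of $s$ and output a shortest $s$–$t$ path.
2. If $k=1$ or $s=t$, stop.
3. Compute $\mathcal D$ by Lemma 6.1. For each $R\in\mathcal D$, with last vertex $v$, and each path $W$ output by $\mathrm{Paths}(G_R,v,t,k-1)$, output the concatenation $RW$.

Every output is an induced $s$–$t$ path. We show by induction on $k$ that each of the $k$ smallest elements $L$ of $\Lambda$ is the length of an output. Step 1 handles $L=d$.

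If $L>d$, Lemma 6.1 gives $R\in\mathcal D$, with last vertex $v$, such that $L-|R|\in\Lambda(G_R,v,t)$. Since $R$ is deviant,
$$\{|R|\}+\Lambda(G_R,v,t)\subseteq\Lambda\setminus\{d\}.$$
So $L-|R|$ is among the $k-1$ smallest elements of $\Lambda(G_R,v,t)$. By induction, the recursive call outputs a path of that length.

It remains to select the $k$ smallest output lengths. The recursion has depth at most $k$. Each call takes time $n^{O(k^2)}$ to compute $\mathcal D$ and makes $n^{O(k^2)}$ recursive calls. The total time is $n^{O(k^3)}$. ∎

**Proof of Corollary 3.** Test for triangles directly. For each induced three-vertex path $xvy$, obtain $G_{xvy}$ by deleting $v$ and all its neighbours except $x$ and $y$. The induced cycles containing $xvy$ are exactly the cycles formed by adding $v$ to an induced $x$–$y$ path of $G_{xvy}$. Hence the set of lengths at least four of induced cycles is
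$$\bigcup_{xvy}\bigl(\{2\}+\Lambda(G_{xvy},x,y)\bigr).$$
Each of the $k$ smallest elements of a union is among the $k$ smallest elements of one of its sets. So $O(n^3)$ applications of Theorem 2 suffice. ∎

## 7. Proof of Proposition 4

The reduction is of a standard type; compare [4]. Let $H$ be a graph and $q\ge2$. Construct $G$ as follows.

- For $1\le i\le q$, take a clique $V_i=\{(i,u):u\in V(H)\}$ and two nonadjacent vertices $x_i,y_i$, both adjacent to all of $V_i$.
- For $i\ne j$, join $(i,u)$ to $(j,w)$ if $u=w$ or $uw\in E(H)$.
- Add the edges $y_ix_{i+1}$ for $i<q$.
- Put $s=x_1$ and $t=y_q$, and add a vertex $z$ adjacent only to $s$ and $t$.

Then $\operatorname{dist}(s,t)=2$. Set $k=3q-3$. We are asking for an induced $s$–$t$ path with at least $3q$ vertices, and such a path avoids $z$.

An induced path contains no triangle. So it has at most three vertices in $V_i\cup\{x_i,y_i\}$, with equality only if it uses $x_i$, $y_i$ and exactly one vertex $(i,u_i)$. A solution must therefore have the vertex set of the path
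$$x_1\,(1,u_1)\,y_1\;x_2\,(2,u_2)\,y_2\;\dots\;x_q\,(q,u_q)\,y_q.$$
This vertex set induces a path exactly when $u_1,\dots,u_q$ are distinct and pairwise nonadjacent in $H$. The graph $G$ has $O(q|V(H)|)$ vertices and $k=O(q)$. Independent Set is W[1]-hard, so both assertions follow. ∎

We do not know whether the exponent in Theorem 2 can also be reduced to $O(k)$.
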